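# Exact Radiation from Decaying D-branes in Two-Dimensional String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the closed strings produced when $k$ unstable D0-branes of two-dimensional string theory decay. For one brane, Klebanov, Maldacena and Seiberg [hep-th/0305159] showed that at leading order the radiation is the coherent state obtained by exponentiating the disk one-point function. We show in the matrix model that this state, averaged over the open string probability distribution, describes the radiation to all orders in $g_s$ and for any number of branes. If every brane has energy at least $E_0$, the density matrix of the strings with energies below $\Lambda$ differs from the average by at most $e^{-\frac12u\log u+O(u)}$ in trace norm, where $u=E_0/\Lambda$ and $k$ is fixed. No infrared cutoff is needed, and at weak coupling the error is smaller than a D-instanton effect. In a fixed window of energies we find the optimal rate. The error remains exponentially small for a stack of $k\sim1/g_s$ branes. We also determine the hard strings that carry the rest of the energy.

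## 1. Introduction

An unstable D-brane is expected to turn into closed strings. Sen's rolling tachyon [1] describes the decay by a boundary conformal field theory, and its disk one-point functions define a coherent state of radiation [2]. For a D0-brane this state has infinite energy, so it cannot be the true final state. One would like to know how much of it survives when worldsheets with more boundaries and handles are included.

The question can be posed exactly in two-dimensional string theory, where McGreevy and Verlinde related brane decay to a rolling eigenvalue of the $c=1$ matrix model [3]. Klebanov, Maldacena and Seiberg [4] identified the eigenvalue with the localized brane of [5] (see also [6]). They found that the disk coherent state is a bosonized fermion, with the correct normalization. They also observed that the exact state is a superposition of such states, weighted by the wave function of the eigenvalue. The same picture holds in type 0B theory, which is non-perturbatively stable [7].

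Several papers went past the leading order. Gutperle and Kraus [8] used the tree-level S-matrix to predict planar corrections, and general amplitudes for branes and strings were formulated in [9]. The effect of a finite wave packet was studied in [10,11], where the one-point function was found to fall off at high energy. Teschner [12] clarified the infrared problem and showed how to trade a decaying brane for a shift of the closed string background. Sen [13] matched infrared finite cross sections for single fermions produced by D-instantons. The closed string side of the duality has recently been tested further [14]. These works compute amplitudes and expectation values. To our knowledge, none of them bounds the distance between the actual state of the radiation and the disk state.

In this paper we obtain such a bound. For $k$ branes with wave function $\Psi$, the closed strings of energy below $\Lambda$ are described by

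$$\rho_{\rm disk}=\int d^kt\;|\Psi(t_1,\dots,t_k)|^2\;|J\rangle\langle J| , \tag{1.1}$$

where $|J\rangle$ is the disk coherent state of branes that decay at the times $t_a$. Our main result is the inequality (4.1) for the error in (1.1). It applies to every bounded observable and at any value of the coupling. It shows that (1.1) receives no perturbative corrections, even when $k\sim1/g_s$ and all planar worldsheets contribute at the same order. We also find the distribution of the strings with energies of order $1/g_s$, for which (1.1) fails.

Some of the ideas have precedents in other subjects. Treating a fermion far above the Fermi level as a separate source is the mobile impurity approximation [15]. Mixtures like (1.1) appear in the optics of free electrons when recoil is neglected [16]. For one fermion of definite energy, the closed string occupation numbers are a continuum version of the cycle counts of a random permutation. Arratia and Tavaré [17] proved that the short cycle counts are superexponentially close to Poisson variables. Our bound is a counterpart of their theorem for the full density matrix and for many fermions.

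## 2. D0-branes in the matrix model

We use units in which the open string tachyon has $m^2=-1$. The Fermi level lies a distance $\mu\sim1/g_s$ below the top of the potential.

### 2.1. The disk amplitude

With the Hartle–Hawking contour, the disk amplitude for emitting a string of energy $\omega$ from Sen's solution with parameter $\tilde\lambda$ is [4]

$${\cal A}=2\sqrt\pi\, i\,e^{i\delta(\omega)}\,\hat\lambda^{-i\omega},\qquad \hat\lambda=\sin\pi\tilde\lambda . \tag{2.1}$$

We absorb the leg factor $ie^{i\delta}$ into the oscillators and normalize them by $[\alpha_\omega,\alpha^\dagger_{\omega'}]=\omega\,\delta(\omega-\omega')$. The exponentiated disk is then the coherent state with $\alpha_\omega=e^{i\omega t}$, where $t=-\log\hat\lambda$. Translating the solution in time shifts $t$. For $k$ branes the disks add, and the eigenvalue of $\alpha_\omega$ is

$$J(\omega)=\sum_{a=1}^k e^{i\omega t_a}. \tag{2.2}$$

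For the modes in a range $\epsilon<\omega<\Lambda$, the state is

$$|J\rangle=D(t_1)\cdots D(t_k)|0\rangle,\qquad D(t)=\exp\int_\epsilon^\Lambda\frac{d\omega}{\omega}\left(e^{i\omega t}\alpha^\dagger_\omega-e^{-i\omega t}\alpha_\omega\right). \tag{2.3}$$

### 2.2. Outgoing fermions

An eigenvalue $y$ has Hamiltonian $\frac12(p^2-y^2)$. Following [18] we diagonalize $x=(y+p)/\sqrt2$, in terms of which the Hamiltonian is $-i(x\partial_x+\frac12)$. Setting

$$x=\pm\sqrt\mu\,e^{-t} \tag{2.4}$$

turns the eigenvalues into chiral fermions, with no approximation. Sen's trajectory $y=\sqrt{2\mu}\,\hat\lambda\cosh(\text{time})$ has $x=\sqrt\mu\,\hat\lambda$ at time zero. So the variable $t$ in (2.4) is the one in (2.2).

In type 0B theory both signs in (2.4) occur, and there is one closed string field for each. We suppress this label. Integrals over $t$ and over modes include a sum over it, and a brane contributes to $J$ only on its own side. For the bosonic string we keep only the filled side, which defines the theory to all orders in perturbation theory.

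Measuring the energy $E$ from the Fermi level, we write

$$\psi(t)=\int\frac{dE}{\sqrt{2\pi}}\,e^{-iEt}b_E,\qquad \alpha_\omega=\int dE\;b^\dagger_Eb_{E+\omega},\qquad [\alpha_\omega,\psi^\dagger(t)]=e^{i\omega t}\psi^\dagger(t). \tag{2.5}$$

The vacuum $|0\rangle$ has all levels with $E<0$ filled. An antisymmetric function $F$ defines the state

$$|F\rangle=\frac1{\sqrt{k!}}\int d^kt\;F(t_1,\dots,t_k)\,\psi^\dagger(t_k)\cdots\psi^\dagger(t_1)|0\rangle,\qquad \langle F|G\rangle=(F,PG). \tag{2.6}$$

Here $(\ ,\ )$ is the $L^2$ product, and $P$ projects onto positive energy for each of the $k$ fermions.

A state of $k$ branes is a normalized wave function with $P\Psi=\Psi$. We say that it has a gap $E_0$ if it is supported where all $E_a\ge E_0$. Sen's solution has energy $\mu\cos^2\pi\tilde\lambda$, so the natural gap is of order $1/g_s$. We denote the probability density of $t_1$ by $p(t)$ and its standard deviation by $\Delta t$.

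## 3. Closed string emission to all orders

### 3.1. Correlation functions

Since $\alpha_\omega|0\rangle=0$, the commutator in (2.5) gives $\alpha_\omega|F\rangle=|J(\omega)F\rangle$. Together with (2.6), this determines every normal ordered correlator:

$$\langle\Psi|\alpha^\dagger_{\omega'_1}\cdots\alpha^\dagger_{\omega'_n}\,\alpha_{\omega_1}\cdots\alpha_{\omega_m}|\Psi\rangle=\Big(J(\omega'_1)\cdots J(\omega'_n)\Psi,\;P\,J(\omega_1)\cdots J(\omega_m)\Psi\Big). \tag{3.1}$$

Without $P$, the right side would be the correlator in the state (1.1). The only correction to (1.1) is therefore Pauli blocking by the Fermi sea.

Multiplication by $e^{i\omega t_a}$ lowers $E_a$ by $\omega$. Hence $P$ can be dropped exactly if either $\sum\omega_i\le E_0$ or $\sum\omega'_i\le E_0$.

### 3.2. Hard strings

The inclusive density for finding strings of energies $\omega_1,\dots,\omega_m$ is

$$n(\omega_1,\dots,\omega_m)=\frac{\|PJ(\omega_1)\cdots J(\omega_m)\Psi\|^2}{\omega_1\cdots\omega_m}. \tag{3.2}$$

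For one brane the numerator is the probability that $E>\sum\omega_i$. The tree-level spectrum $d\omega/\omega$ is thus exact until the brane runs out of energy.

Now fix $k$ and send $\mu\to\infty$, with all the branes on one side. Suppose that the set $\{E_a/\mu\}$ converges in probability to $\{e_1,\dots,e_k\}$. Suppose also that $\mu|t_a-t_b|\to\infty$ in probability for $a\ne b$. This holds even for coincident branes in a Gaussian wave packet, where $t_a-t_b\sim\mu^{-1/2}$.

Put $\omega_i=\mu v_i$, and expand the product of $J$'s as a sum over maps $f$ that assign each string to a brane. In the term $f$, the projector becomes $\prod_a\theta(E_a-\sum_{f(i)=a}\omega_i)$ acting on $\Psi$. Up to a vector whose norm tends to zero, $\Psi$ is a finite sum of orthogonal components, one for each ordering of the $e_a$. For almost all $v_i$, the step functions are constant on each component in the limit.

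A cross term between $f$ and $f'\ne f$ contains the phase $\exp\big(i\mu\sum_iv_i(t_{f(i)}-t_{f'(i)})\big)$. After integration against a test function of the $v_i$, it vanishes by the Riemann–Lebesgue lemma and the Cauchy–Schwarz inequality. The diagonal terms give the limiting density

$$n(v_1,\dots,v_m)=\frac1{v_1\cdots v_m}\sum_f\prod_{a=1}^k\theta\Big(e_a-\sum_{f(i)=a}v_i\Big). \tag{3.3}$$

The number of strings above any fixed $v$ is bounded, so these densities determine the distribution.

The density $\theta(1-\sum v_i)/\prod v_i$ is that of the Poisson–Dirichlet law with parameter one [19]. So each brane divides its energy according to this law, independently of the others. For example, the probability that no string has energy above $v\mu$ tends to $\prod_a\rho_D(e_a/v)$, where $\rho_D$ is the Dickman function.

## 4. The state of the radiation

Agreement of the low correlators does not show that two states are close. The number of soft strings diverges as $\epsilon\to0$. Moreover, for $k\sim\mu$ their total energy is of order $\mu^2$, far outside the range in which $P$ can be dropped from (3.1). We need a direct estimate.

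Let $\rho$ be the reduced density matrix of the modes $\epsilon<\omega<\Lambda$ in the state $|\Psi\rangle$. The trace norm $\|\rho-\rho_{\rm disk}\|_1$ is the largest difference between the two expectation values of an operator $O$ of these modes with $\|O\|\le1$. Let $\Psi$ have a gap $E_0$, and put $u=E_0/\Lambda$. We will show that for every $\xi>0$, and independently of $\epsilon$,

$$\boxed{\;\|\rho-\rho_{\rm disk}\|_1\le 2\sqrt{\frac{k\Lambda\Delta t}{\xi}}\;\exp\left(-u\xi+\sinh^2\xi+b\right)\;} \tag{4.1}$$

where

$$b=\begin{cases}4k\sinh\xi&\text{for any }\Psi,\\ 4\sinh\xi+8k\sinh^2\xi&\text{if }\Psi\text{ is a Slater determinant.}\end{cases} \tag{4.2}$$

### 4.1. Derivation

The idea is to replace the fermions by classical sources one at a time. Fix $j$ and the times $\tau=(t_{j+1},\dots,t_k)$. Let $|\Phi_j\rangle$ be the $j$-fermion state built from $\Psi(\,\cdot\,,\tau)$ as in (2.6). Define

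$$R_j=\int d\tau\,\langle\Phi_j|O_\tau|\Phi_j\rangle,\qquad O_\tau=D_\tau^\dagger OD_\tau,\qquad D_\tau=\prod_{a>j}D(t_a). \tag{4.3}$$

Then $R_k={\rm Tr}\,\rho\,O$ and $R_0={\rm Tr}\,\rho_{\rm disk}O$.

Split $\psi=\psi_++\psi_-$ according to the sign of $E$. Write $\Phi_{j-1}(t)$ for the state in which $t_j=t$ is also held fixed. We have

$$|\Phi_j\rangle=\frac1{\sqrt j}\int dt\,\psi^\dagger(t)|\Phi_{j-1}(t)\rangle,\qquad \psi_+(t)|\Phi_j\rangle=\sqrt j\,|\Phi_{j-1}(t)\rangle, \tag{4.4}$$

and (2.5) and its adjoint give

$$O_\tau\,\psi^\dagger(t)=\psi^\dagger(t)\,D(t)^\dagger O_\tau D(t). \tag{4.5}$$

Insert the first relation of (4.4) into the ket of (4.3), and move $\psi^\dagger$ to the left with (4.5). By the second relation, the part $\psi_+^\dagger$ gives exactly $R_{j-1}$. What remains is

$$R_j-R_{j-1}=\frac1{\sqrt j}\int d\tau\,dt\;\big\langle\psi_-(t)\Phi_j\big|\,D(t)^\dagger O_\tau D(t)\,\big|\Phi_{j-1}(t)\big\rangle . \tag{4.6}$$

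This term exchanges a brane with a fermion in the sea.

The bra and the ket together depend on $t$ through $e^{-iEt}$ with $E\ge E_0$. We therefore move the contour to $z=t-i\sigma$, with $\sigma=\xi/\Lambda$. The shift is justified in Appendix A. The integrand becomes

$$\big\langle D(\bar z)\psi_-(\bar z)\Phi_j\big|\,O_\tau\,\big|D(z)\Phi_{j-1}(z)\big\rangle , \tag{4.7}$$

which is bounded by the product of the norms of the two vectors.

For complex $z$ the operator $D(z)$ is not unitary. Normal ordering gives

$$\|D(t\mp i\sigma)\chi\|^2=\exp\left(\int_\epsilon^\Lambda\frac{d\omega}\omega\,(e^{\pm2\sigma\omega}-1)\right)\|e^{\pm A}\chi\|^2,\qquad A=2\int_\epsilon^\Lambda\frac{d\omega}{\omega}\,\sinh(\sigma\omega)\,e^{-i\omega t}\alpha_\omega . \tag{4.8}$$

Note that the infrared divergence has cancelled. In the product of the two norms, the prefactors combine to

$$\exp\Big(2\int_\epsilon^\Lambda\frac{d\omega}\omega\sinh^2\sigma\omega\Big)\le e^{\sinh^2\xi}.$$

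The operator $A$ annihilates the vacuum, and $[A,\psi^\dagger(t')]=g(t')\psi^\dagger(t')$, with

$$g(t')=2\int_\epsilon^\Lambda\frac{d\omega}\omega\,\sinh(\sigma\omega)\,e^{i\omega(t'-t)},\qquad |g|\le g_0\equiv2\sinh\xi . \tag{4.9}$$

In type 0B theory $g$ vanishes on the opposite side. Both of the last two inequalities use the fact that $\sinh s/s$ is increasing.

It follows that $e^{\pm A}$ multiplies a wave function by $\prod_ae^{\pm g(t_a)}$. Also, $\psi_-(\bar z)$ is a fermion annihilation operator whose wave function has squared norm $\int_{-\infty}^0\frac{dE}{2\pi}e^{2\sigma E}=1/4\pi\sigma$. Conjugation by $e^{-A}$ increases this norm by at most a factor $e^{g_0}$. Since $P\le1$, we get

$$\begin{aligned}\|e^{A}\Phi_{j-1}(z)\|&\le\Big\|\prod_{a<j}e^{g(t_a)}\,\Psi(\,\cdot\,,z,\tau)\Big\|,\\ \|e^{-A}\psi_-(\bar z)\Phi_j\|&\le\frac{e^{g_0}}{\sqrt{4\pi\sigma}}\,\Big\|\prod_{a\le j}e^{-g(t_a)}\,\Psi(\,\cdot\,,\tau)\Big\| .\end{aligned} \tag{4.10}$$

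Multiply the first line by $\prod_{a>j}|e^{g(t_a)}|$ and divide the second by the same number. The Cauchy–Schwarz inequality in $\tau$ then gives

$$|R_j-R_{j-1}|\le\frac{e^{\sinh^2\xi}}{\sqrt{4\pi\sigma j}}\int dt\;e^{g_0}\,\big\|e^{-\sum g}\,\Psi\big\|\;\big\|e^{\sum g}\,\Psi_z\big\| . \tag{4.11}$$

Here $\Psi_z$ is the function of $k-1$ variables obtained by setting one argument of $\Psi$ equal to $z$. Each sum runs over the arguments of the function it multiplies.

For any $\Psi$, the integrand in (4.11) is at most $e^{2kg_0}\|\Psi_z\|$. For a Slater determinant, Appendix A shows that it is at most $e^{2g_0}\cosh^k(2g_0)\|\Psi_z\|$. Using $\cosh s\le e^{s^2/2}$, both bounds take the form $e^b\|\Psi_z\|$ with $b$ as in (4.2).

Finally we use the gap. The function $e^{iE_0t}\Psi_t$ contains only the frequencies $e^{-iEt}$ with $E\ge0$. Its continuation to $t-i\sigma$ is therefore its convolution with the Poisson kernel, which is positive and has unit integral. Since $\|\Psi_t\|^2=p(t)$,

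$$\int dt\,\|\Psi_{t-i\sigma}\|\le e^{-\sigma E_0}\int dt\,\sqrt{p(t)}\le e^{-u\xi}\sqrt{4\pi\Delta t}. \tag{4.12}$$

The last step is Cauchy–Schwarz with the weight $\Delta t^2+(t-\langle t\rangle)^2$, allowing for both sides. Summing (4.11) over $j$, with $\sum_{j\le k}j^{-1/2}\le2\sqrt k$, gives (4.1).

### 4.2. Weak coupling

Take $E_0\propto\mu$, and assume that $\Delta t$ grows at most like a power of $\mu$. For fixed $k$ we choose $\xi=\frac12\log u$ and obtain

$$\|\rho-\rho_{\rm disk}\|_1\le\sqrt{k\Lambda\Delta t}\;e^{-\frac12u\log u+O(u)} . \tag{4.13}$$

At fixed $\Lambda$ this is smaller than $e^{-C/g_s}$ for every constant $C$. It still vanishes faster than any power of $g_s$ when $\Lambda$ is as large as $E_0/\log\mu$.

Next let $k$ grow like $\mu$ at fixed $\Lambda$. For an arbitrary state with $k/u$ bounded by a constant less than $1/4$, a small fixed $\xi$ gives an error $e^{-cu}$. For a Slater determinant there is no restriction on the ratio. If $k\ge u$, we take $\xi=u/16k$ and find

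$$\|\rho-\rho_{\rm disk}\|_1\le11\,k\sqrt{\Lambda\Delta t/u}\;\,e^{-u^2/33k}. \tag{4.14}$$

This is exponentially small in $1/g_s$ for any value of the 't Hooft coupling $g_sk$.

The result of [4] is recovered when the average in (1.1) is trivial. For one brane on a given side,

$$|\langle0|D(t)^\dagger D(t')|0\rangle|^2=\exp\Big(-\int_\epsilon^\Lambda\frac{d\omega}\omega\,|e^{i\omega t}-e^{i\omega t'}|^2\Big)\ge1-\tfrac12\Lambda^2(t-t')^2 . \tag{4.15}$$

So $\rho_{\rm disk}$ is close to a single coherent state when $\Lambda\Delta t\ll1$. For a Gaussian packet around Sen's trajectory this means $\Lambda\ll g_s^{-1/2}$. The mixture remains valid almost up to $1/g_s$.

### 4.3. The optimal rate

When $\ell=\log(\Lambda/\epsilon)$ is held fixed, the factor $\frac12$ in (4.13) can be removed. Let $N$ count the strings in the window. The projector onto $N=0$ is $\sum_m(-1)^m\!:\!N^m\!:/m!$. The matrix element of $\rho$ between two multi-string states is the expectation value of this projector, placed between the corresponding strings of $\alpha^\dagger$'s and $\alpha$'s. By (3.1),

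$$\rho_{\rm disk}-\rho=\sum_m\frac{(-1)^m}{m!}\,\rho_m . \tag{4.16}$$

Here $\rho_m$ is the Gram matrix of the vectors $(1-P)J(\omega_1)\cdots J(\omega_n)J(\nu_1)\cdots J(\nu_m)\Psi$. It is labelled by the $\omega_i$ and integrated over the $\nu_i$ with measure $d\nu/\nu$.

Each $\rho_m$ is positive, so its trace norm is its trace. The vectors vanish unless $n+m>u$, and $\int|J|^2d\omega/\omega\le k^2\ell$. For $u>2k^2\ell$ this gives

$$\|\rho-\rho_{\rm disk}\|_1\le\sum_{n+m>u}\frac{(k^2\ell)^{n+m}}{n!\,m!}\le\left(\frac{2ek^2\ell}{u}\right)^{u}. \tag{4.17}$$

To see that this rate is attained, take one brane with energy between $E_0$ and $E_1$. It cannot emit more than $E_1/[(1-\eta)\Lambda]$ strings with energies between $(1-\eta)\Lambda$ and $\Lambda$. In $\rho_{\rm disk}$, the number of such strings is a Poisson variable with mean $\bar n=-\log(1-\eta)$. Hence

$$\|\rho-\rho_{\rm disk}\|_1\ge e^{-\bar n}\,\bar n^{\,n}/n!\,,$$

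where $n$ is the first forbidden number. Taking $E_1/E_0\to1$ and $\eta=1/\log u$, and combining with (4.17), we find

$$\log\|\rho-\rho_{\rm disk}\|_1=-(1+o(1))\,u\log u . \tag{4.18}$$

The same lower bound shows that the error does not vanish when $\Lambda$ is a fixed fraction of the energy of the brane. The range of $\Lambda$ found in section 4.2 is thus optimal up to a logarithm.

## 5. A stack of D0-branes

Consider $k=\gamma\mu$ coincident branes in type 0B theory. We give the open string tachyon matrix $T$ the $U(k)$ invariant wave function

$$\exp\Big(-\tfrac12{\rm Tr}\,(T-\sqrt{2\mu}\,\hat\lambda)^2\Big),\qquad \hat\lambda+\sqrt\gamma<1 . \tag{5.1}$$

This is the Slater determinant of the first $k$ states of a displaced oscillator. Appendix B shows that it differs by $e^{-c\mu}$ from a Slater determinant with a gap of order $\mu$, so (4.1) applies.

The change of basis from $y$ to $x$ is a rotation of phase space, and it preserves the form of this determinant. The $x_a$ are therefore distributed as the eigenvalues of $X=\sqrt\mu\,\hat\lambda+Y$, where $Y$ is a Hermitian matrix with weight $e^{-{\rm Tr}Y^2}$. Up to an error $e^{-c\mu}$, the radiation below any fixed $\Lambda$ is the average over $Y$ of the coherent state with

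$$J_\pm(\omega)={\rm Tr}\;\theta(\pm X)\,\big|X/\sqrt\mu\big|^{-i\omega}. \tag{5.2}$$

For $k=1$ the mean of (5.2) reduces to the Gaussian integral evaluated in [10].

### 5.1. The sum over worldsheets

For $\hat\lambda>0$ we can expand (5.2) in powers of $Y$ at fixed $k$. A connected ribbon graph with $n$ vertices, genus $g$ and $h$ faces has $2g-2+h+n$ edges. The connected correlators thus have the asymptotic expansion

$$\langle\alpha_{\omega_1}\cdots\alpha_{\omega_n}\rangle_c\simeq\hat\lambda^{-i\sum\omega_i}\sum_{g,h}\frac{k^h}{(2\mu\hat\lambda^2)^{2g-2+h+n}}\sum_{r_1,\dots,r_n}N_{g,h}(r)\prod_{i=1}^n\binom{-i\omega_i}{r_i}. \tag{5.3}$$

Here $N_{g,h}(r)$ counts the connected Wick pairings of $\prod_i{\rm Tr}\,Y^{r_i}$ with that topology. Each $\alpha^\dagger_\omega$ in a normal ordered correlator is included by the replacement $\omega\to-\omega$.

The powers of $k$ and $\mu$ are those of a worldsheet with $g$ handles, $h$ boundaries and $n$ closed strings. For instance,

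$$\langle\alpha_\omega\rangle=k\hat\lambda^{-i\omega}\Big(1+\frac{k\,(i\omega-\omega^2)}{4\mu\hat\lambda^2}+\dots\Big). \tag{5.4}$$

The first term is the disk (2.1), and the second has the order of the annulus. The corrections depend on the wave packet. They need not agree with those of [8], which refer to a fermion with a sharp incoming time.

### 5.2. Where the energy goes

Now put $\hat\lambda=0$ and take $k\to\infty$ at fixed $\gamma<1$. The stack starts at the top of the potential, with mass $k\mu$. The semicircle law gives the classical field

$$\langle\alpha_{\omega,\pm}\rangle=\frac{k\,(2\gamma)^{-i\omega/2}}{2\sqrt\pi}\,\frac{\Gamma(\frac12-\frac{i\omega}2)}{\Gamma(2-\frac{i\omega}2)} . \tag{5.5}$$

Its energy is

$$\sum_\pm\int_0^\infty d\omega\,|\langle\alpha_{\omega,\pm}\rangle|^2=\frac{4k^2}\pi\int_0^\infty\frac{d\omega\,\tanh(\pi\omega/2)}{\omega\,(\omega^2+4)}=\frac{2k^2}{\pi}. \tag{5.6}$$

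This is only a fraction $2\gamma/\pi$ of the mass.

The rest is emitted incoherently at $\omega\sim\mu$. In Appendix B we find that, to leading order in $1/k$, the incoherent spectrum is

$$\omega\,n(\omega)=\frac1\pi\int_0^{\pi/2}d\vartheta\,\cot\vartheta\;\big[\min(\omega,\;2w,\;\mu-w,\;\mu+w-\omega)\big]_+,\qquad w=k\sin2\vartheta , \tag{5.7}$$

where $[s]_+=\max(s,0)$. For $\gamma<1/3$ it rises to a plateau of height $k$, which extends from $\omega=2k$ to $\omega=\mu-k$. It vanishes above $\mu+k$.

The integral of the bracket over $\omega$ is $2w(\mu-w)$, so the energy in (5.7) is $k\mu-2k^2/\pi$. Together with (5.6), this accounts for the whole mass. Das and Mathur [20] found the same mechanism for a folded Fermi surface, which also turns into incoherent quanta of high energy.

## 6. Discussion

We have shown that the exponentiated disk of [4] is much more accurate than its derivation suggests. Below the mass of a brane, the entire effect of higher topologies is to average it over $|\Psi|^2$. The soft radiation is a classical random field, and it does not see the phase of $\Psi$. In particular, raising the energies of all the branes by the same amount leaves (1.1) unchanged. The information in the phase is carried by the hard strings and their correlations with the soft ones.

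Our derivation is carried out in the matrix model, and its interpretation in string theory assumes the duality. The only worldsheet input is the disk amplitude (2.1). The higher terms in (5.3) are predictions, and checking them would require treating the zero modes of the rolling tachyon as collective coordinates.

Two quantitative questions remain open. We do not know whether the optimal rate (4.18) holds uniformly as $\epsilon\to0$; our uniform bound has half that exponent. We also do not know whether states that are not Slater determinants obey an exponential bound when $k$ exceeds $u/4$.

## Appendix A. Details of the estimate

We first justify the contour shift. It is enough to take $O$ to be a finite sum of displacement operators with smooth mode functions. By the Kaplansky density theorem, such sums of norm at most one are strongly dense in the unit ball of all operators of these modes.

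We may also take $\Psi$ to be a finite sum of Slater determinants whose orbitals are smooth and compactly supported in $E>E_0$. Such states are dense in the norm $\|(1+|t_1|)\Psi\|$, in which both sides of (4.1) are continuous. A single Slater determinant is approximated orbital by orbital.

For a displacement operator, $D(t)^\dagger OD(t)=e^{if(t)}O$. The function $f$ is entire and bounded in horizontal strips, because its frequencies are bounded by $\Lambda$. The ket $\Phi_{j-1}(t)$ is a finite sum of fixed vectors multiplied by orbitals. For a fixed vector $\chi$, the function $\langle\Phi_j|\psi_-^\dagger(t)|\chi\rangle$ is square integrable, since $\int dt\,h(t)\psi^\dagger(t)$ has operator norm $\|h\|$.

Both this function and the orbitals contain only $e^{-iEt}$ with $E\ge0$. Their product is therefore in the Hardy space $H^1$ of the lower half plane, and the contour can be moved. The vectors in (4.7) are in the domains of $D(z)$ and $D(\bar z)$, because the norm of $A^n$ acting on them grows only exponentially with $n$.

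To derive (4.8), write $D(t-i\sigma)=e^{C^\dagger-B}$, where

$$C=\int\frac{d\omega}\omega\,e^{-i\omega t+\sigma\omega}\alpha_\omega,\qquad B=\int\frac{d\omega}\omega\,e^{-i\omega t-\sigma\omega}\alpha_\omega . \tag{A.1}$$

Since $[B,C^\dagger]=\ell$, we have $D=e^{-\ell/2}e^{C^\dagger}e^{-B}$. Therefore $D^\dagger D=e^{[C,C^\dagger]-\ell}\,e^{A^\dagger}e^{A}$, with $A=C-B$. Reversing the sign of $\sigma$ gives the other case.

Now let $\Psi$ be the Slater determinant of a $k$-dimensional space $V$ of orbitals. If $\Psi_z$ is nonzero, it is proportional to the Slater determinant of the subspace $V'\subset V$ of orbitals that vanish at $z$. Put $m=e^{2\,{\rm Re}\,g}$, and let $\det_V m$ be the determinant of its matrix elements in an orthonormal basis of $V$. Then

$$\|e^{-\sum g}\Psi\|^2=\det\nolimits_Vm^{-1},\qquad \|e^{\sum g}\Psi_z\|^2=\|\Psi_z\|^2\det\nolimits_{V'}m . \tag{A.2}$$

Since $m\ge e^{-2g_0}$, interlacing of eigenvalues gives $\det_{V'}m\le e^{2g_0}\det_Vm$. The inequality of arithmetic and geometric means, applied to all $2k$ eigenvalues, gives

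$$\det\nolimits_Vm\;\det\nolimits_Vm^{-1}\le\Big(\frac{{\rm tr}_V(m+m^{-1})}{2k}\Big)^{2k}\le\cosh^{2k}(2g_0). \tag{A.3}$$

Taking square roots yields the bound quoted after (4.11).

## Appendix B. The Gaussian state

We first show that (5.1) is exponentially close to a state with a gap. Put $y=\sqrt{2\mu}\,\hat\lambda+y'$. Then

$$E-\mu=\tfrac12(p^2-y'^2)-\sqrt{2\mu}\,\hat\lambda\,y'-\mu\hat\lambda^2 . \tag{B.1}$$

On the span of the first $n$ oscillator states, the three terms have norms at most $n$, $2\hat\lambda\sqrt{\mu n}$ and $\mu\hat\lambda^2$. They map this span into that of the first $n+2$ states. Each occupied orbital $h$ therefore satisfies

$$\|(E-\mu)^rh\|\le\big(\sqrt{k+2r}+\hat\lambda\sqrt\mu\big)^{2r}. \tag{B.2}$$

Since $\hat\lambda+\sqrt\gamma<1$, we can choose $r\propto\mu$ and $\eta>0$ so that the right side is at most $[(1-2\eta)\mu]^r$. By Chebyshev's inequality, the part of $h$ with $E<\eta\mu$ has norm at most $[(1-2\eta)/(1-\eta)]^r$, which is exponentially small in $\mu$.

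Multiply each orbital by a smooth step that rises from zero at $E=\eta\mu/2$ to one at $E=\eta\mu$, and normalize. This changes the wave function, and its Pauli projection, by $e^{-c\mu}$. The result is a Slater determinant with gap $\eta\mu/2$. Its $\Delta t$ is at most a power of $\mu$. Indeed, $\|(\log|x|)\,h\|$ is polynomially bounded, and the commutator of $t$ with the step is bounded.

We now derive (5.7). Let $\Pi$ project onto the occupied orbitals, and let $U_\pm=\theta(\pm x)\,e^{i\omega t}$. For a Slater determinant, (3.2) becomes

$$\omega\,n(\omega)=\sum_\pm\Big(|{\rm tr}\,\Pi U_\pm|^2+{\rm tr}\,\Pi U_\pm^\dagger(P-\Pi)U_\pm\Big), \tag{B.3}$$

where $P$ now acts on one particle. The first term is the classical field and the second is the incoherent part.

At $\hat\lambda=0$ the occupied states fill a disk of radius $\sqrt{2k}$ in phase space. At $|x|=\sqrt{2k}\sin\vartheta$ their energies fill the interval $[\mu-w,\mu+w]$, where

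$$w=|x|\sqrt{2k-x^2}=k\sin2\vartheta,\qquad |dt|=\cot\vartheta\,d\vartheta .$$

The term containing $P$ is ${\rm tr}\,\Pi\,\theta(E-\omega)$. The moments ${\rm tr}\,\Pi E^r$ are traces of polynomials in the oscillators, so they take their classical values at large $k$. This term therefore tends to

$$\int\frac{dt}{2\pi}\,\min\big(2w,\,[\mu+w-\omega]_+\big).$$

The term containing two factors of $\Pi$ is $\int_{xx'>0}dx\,dx'\,K(x,x')^2\cos(\omega\log(x/x'))$, where $K$ is the Hermite kernel. In the bulk, $K$ tends to the sine kernel $\sin q(x-x')/\pi(x-x')$ with $q=\sqrt{2k-x^2}$ [21]. This limit saturates the identity $\int dx'K(x,x')^2=K(x,x)$, so larger separations do not contribute at leading order.

The Fourier transform of the squared sine kernel at frequency $\omega/|x|$ is $[2q-\omega/|x|]_+/2\pi$. This term therefore tends to

$$\int\frac{dt}{2\pi}\,[2w-\omega]_+ .$$

Subtracting it from the previous term, with both integrals summed over the two sides, gives (5.7).
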